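\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\mo}{\mathtt{m}}
\newcommand{\lo}{\mathtt{l}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vn}{V^{(n)}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\bf A Short Proof of the Scaling Limit for Rough Volatility Models driven by Poisson Random Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Horst, Xu and Zhang showed that the intensity of a nearly unstable, heavy-tailed flow of market and limit orders converges, after rescaling, to the unique weak solution of a fractional Heston equation with an additional Poisson term. We give a short, self-contained proof of this theorem under the same assumptions, including the Laplace formula and the path regularity of the limit. One Fourier bound replaces the pointwise analysis of the Hawkes resolvent, and tightness then follows because the intensity never increases between orders. The path-dependent Volterra--Riccati equation is solved by one global contraction and a maximum principle. The martingale property behind weak uniqueness follows from the sign of a covariance. The proof also improves the growth bounds for the H\"older norm and the running maximum of the limit.

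\medskip
\noindent\textbf{\textit{MSC2020 subject classifications.}} Primary 60G55, 60F17; secondary 60H20, 60G22.
\end{abstract}

\section{Introduction}

We give a simpler proof of a limit theorem of Horst, Xu and Zhang \cite{HXZ}. The theorem concerns a market with two kinds of self-exciting orders. The impact of a market order decays like a power of its age, while that of a limit order is constant over a heavy-tailed life-time. Near criticality the rescaled order intensity, interpreted as volatility, converges in law to a rough Heston model with spikes. We prove all the main results of \cite{HXZ}, namely Theorems 2.3, 2.5 and 2.6 and Corollary 2.7 there, using only textbook tools.

\subsection{Hawkes processes and rough volatility}

\subsubsection{Scaling limits}

Jaisson and Rosenbaum \cite{JR15} proved that nearly unstable Hawkes processes with light-tailed kernels have a Feller diffusion as their limiting intensity. They viewed the rescaled resolvent as the density of a geometric sum and studied it through its Fourier transform. For heavy-tailed kernels the limit is rough, and convergence was first obtained for the integrated intensity \cite{EFR,JR16}. Horst, Xu and Zhang \cite{HXZ0} proved convergence of the intensity itself, using pointwise bounds on the resolvent and its derivative and a tightness criterion based on linear interpolation. In \cite{HXZ} they added limit orders to that model.

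Later work treats neighbouring models, such as fake stationary rough Heston volatility \cite{GPR} and the rough Hawkes--Heston model \cite{WWZ}. The original proof is the only proof of the theorem of \cite{HXZ} that we know of.

\subsubsection{Affine Volterra equations}

Abi Jaber, Larsson and Pulido \cite{ALP} derived weak uniqueness for affine Volterra equations from an exponential martingale built on a Volterra--Riccati equation. Extensions with jumps are given in \cite{BLP,KK}. The Poisson term in \cite{HXZ} is of a different type, because the shape of its kernel depends on the mark. This makes the Riccati equation path-dependent. Such terms and such equations appear in the work of Xu \cite{Xu} on local times of stable processes, which supplies several of the estimates used in \cite{HXZ}.

\subsection{Our contributions}

We keep the usual scheme of tightness, identification of the limit and uniqueness, and simplify each part.

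\subsubsection{Tightness and identification}

The tightness proof in \cite{HXZ} imports the resolvent bounds, the tightness criterion and the treatment of market orders from \cite{HXZ0}. It then splits the increments of the limit order term into seven integrals. We observe that the Fourier method of \cite{JR15} already suffices. The rescaled resolvent $f_n$ satisfies
\[
|\widehat f_n(\xi)|\le C\,(1\wedge|\xi|^{-\alpha}),
\]
and the right side is square integrable because the tail index $\alpha$ exceeds $1/2$. Plancherel's identity and Young's inequality turn this into all the estimates that we need, for both kinds of orders. We then interpolate on a grid, as in \cite{HXZ0}. The interpolation error is controlled by counting orders, since the intensity can only rise when an order arrives.

The same bound shows that the kernels converge in $L^2$. We pass to the limit in the driving noise, in the spirit of \cite{ACLP}, and obtain the limit equation from It\^o's isometry and Fatou's lemma. The theory of infinite-dimensional semimartingales used in \cite{HXZ} is not needed.

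\subsubsection{Weak uniqueness}

In \cite{HXZ} the Riccati equation is solved by a local fixed point argument, a continuation argument and comparison theorems. We insert a positive part in the nonlinearity and obtain a contraction on any bounded interval, in a weighted norm of Bielecki's type \cite{Bie}. The positive part is removed by an averaged form of the extremum principle for fractional derivatives \cite{AlR,Luc}. This works because the memory term of the fractional derivative dominates the path-dependent nonlinearity.

The exponential local martingale is the one of \cite{ALP,HXZ}. To prove that it is a true martingale, \cite{HXZ} changes the measure and establishes H\"older estimates and a maximal inequality under the new measure. We only use that it is negatively correlated with the volatility, which requires no more than first moments of the volatility. Negative correlation plays a similar role in the martingale property of asset prices; see Gassiat \cite{Gas} and Guyon, Jeannin and Jourdain \cite{GJJ}.

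As a result, regularity is not an input to uniqueness, and it is inherited from the approximating models. Our moment bounds are uniform in time, like those of Friesen and Jin \cite{FJ} for the Volterra square-root process. This improves the growth rates in \cite[Theorem 2.5]{HXZ}.

Section~\ref{sec:model} describes the model and states the results. Section~\ref{sec:tight} proves tightness and Section~\ref{sec:acc} identifies the accumulation points. Their regularity is treated in Section~\ref{sec:reg}, and weak uniqueness in Section~\ref{sec:laplace}.

\medskip
{\sl Notation.} Functions on the positive half-line, including constants, are extended by zero to $\R$, and $*$ is convolution. We put $\chi_y:=\one_{[0,y)}$, so that for $t\ge0$,
\[
1*u(t)=\int_0^tu(r)\,dr\quad\mbox{and}\quad \chi_y*u(t)=\int_{(t-y)^+}^tu(r)\,dr .
\]
Further, $\Delta_hu(t):=u(t+h)-u(t)$ and $\widehat u(\xi):=\int e^{-\ii\xi t}u(t)\,dt$. We write $|u|_p$ for the norm in $L^p(\R)$, $|u|_\infty$ for the supremum norm, and $\|X\|_p$ for the $L^p$-norm of a random variable. Constants $C$ may change from line to line and never depend on $n$.

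\section{The model}\label{sec:model}

Throughout, $\alpha\in(\frac12,1)$ is fixed, $H:=\alpha-\frac12$, and
\[
\phi(t):=\alpha(1+t)^{-\alpha-1},\qquad \nu(dy):=(1+\alpha)(1+y)^{-\alpha-2}dy,\qquad \nu_*(dy):=\alpha(1+\alpha)y^{-\alpha-2}dy .
\]

\subsection{The order flow}

\subsubsection{The intensity process}

The $n$-th model of \cite{HXZ} has non-negative parameters $\mu_n,V_{0,n},\zeta^\mo_n,\lambda^\mo_n,\zeta^\lo_n,\lambda^\lo_n$. Market orders arrive at times $\tau^\mo_i$. Limit orders arrive at times $\tau^\lo_i$ and have life-lengths $y_i$. The volatility is
\begin{equation}\label{model}
V_n(t)=\mu_n+V_{0,n}(1+t)^{-\alpha}+\zeta^\mo_n\sum_{\tau^\mo_i\le t}\phi(t-\tau^\mo_i)+\zeta^\lo_n\sum_{\tau^\lo_i\le t}\chi_{y_i}(t-\tau^\lo_i).
\end{equation}
The points $\tau_i^\mo$ and $(\tau^\lo_i,y_i)$ have intensities $\lambda^\mo_nV_n(s-)\,ds$ and $\alpha\lambda^\lo_nV_n(s-)\,ds\,\nu(dy)$. They are obtained by thinning two independent Poisson random measures. Since $V_n(t)$ is bounded by an affine function of the number of orders up to time $t$, stopping at the $i$-th order and applying Gronwall's inequality shows that this number has finite mean. So there is no explosion, and $\E[V_n(t)]$ is locally bounded. The rescaled volatility is
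\[
\Vn(t):=n^{1-2\alpha}\,V_n(nt),\qquad t\ge0 .
\]

\subsubsection{Representation via martingales}

Assume that $\beta_n:=\zeta^\mo_n\lambda^\mo_n+\zeta^\lo_n\lambda^\lo_n<1$. Put $\eps_n:=1-\beta_n$, $\phi_n(t):=n\phi(nt)$ and
\[
a_n:=n^{1-\alpha}\mu_n,\quad b_n:=n^\alpha\eps_n,\quad v_n:=n^{1-2\alpha}V_{0,n},\quad
\sigma_n:=\frac{\zeta^\mo_n\sqrt{\lambda^\mo_n}}{b_n},\quad c_n:=\frac{n^{1-\alpha}\zeta^\lo_n}{b_n}.
\]
From now on, times and life-lengths are divided by $n$. Market orders then arrive at rate $n^{2\alpha}\lambda_n^\mo\Vn(s-)$. Let $M_n$ be their compensated counting process multiplied by $\zeta_n^\mo/(n^\alpha b_n)$, so that $\langle M_n\rangle=\sigma_n^2\,1*\Vn$. Limit orders are the atoms $(s,y,z)$ with $z\le\Vn(s-)$ of a Poisson random measure $N_n$ with intensity $ds\,m_n(dy)\,dz$, where
\begin{equation}\label{mn}
m_n(dy)=n^{\alpha-1}\lambda^\lo_n\,\alpha(1+\alpha)(y+1/n)^{-\alpha-2}dy,\qquad m_n\big((t,\infty)\big)=n^{2\alpha-1}\lambda_n^\lo\,\phi_n(t).
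\end{equation}
A tilde denotes compensation. For bounded kernels $u(r)$ and $k(r,y)$ that vanish for all sufficiently negative $r$, define
\begin{equation}\label{Sn}
S_n^t(u,k):=\int_0^\infty u(t-s)\,dM_n(s)+\int_0^\infty\!\!\int_0^\infty\!\!\int_0^{\Vn(s-)}k(t-s,y)\,\widetilde N_n(ds,dy,dz).
\end{equation}
These are pathwise Stieltjes integrals over a bounded time interval. Finally, introduce the probability measure $\pi_n$ and the probability density $f_n$ given by
\[
\pi_n:=\eps_n\sum_{i\ge0}\beta_n^i\phi_n^{*i},\qquad f_n:=\pi_n*\phi_n,\qquad\mbox{so that}\quad \pi_n(dt)=\eps_n\delta_0(dt)+\beta_nf_n(t)\,dt .
\]

\begin{lemma}\label{lem:rep}
Let $F_n:=1*f_n$, $I_n:=v_n(1-F_n)+\frac{a_n}{b_n}(\eps_n+\beta_nF_n)$ and $k_n(\cdot,y):=c_n\,\pi_n*\chi_y$. Then
\begin{equation}\label{rep}
\Vn(t)=I_n(t)+S_n^t(f_n,k_n),\qquad t\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Rescale \eqref{model} and compensate both sums, using \eqref{mn}. With $\chi(t,y):=\chi_y(t)$ this gives
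\[
\Vn(t)-\beta_n\phi_n*\Vn(t)=v_n\big(1-1*\phi_n(t)\big)+\eps_n\Big(\frac{a_n}{b_n}+S_n^t(\phi_n,c_n\chi)\Big).
\]
Convolve with $\pi_n/\eps_n$, which is the inverse of $\delta_0-\beta_n\phi_n$. The claim follows from Fubini's theorem and $\pi_n*(1-1*\phi_n)=\eps_n(1-F_n)$.
\end{proof}

\subsection{Scaling limit of the volatility process}

The following assumption is Condition 2.2 of \cite{HXZ}. It is in force for the rest of the paper.

\begin{condition}\label{cond}
We have $\beta_n<1$ for all $n$, and as $n\to\infty$,
\[
\zeta^\mo_n\to\zeta^\mo_*,\quad\lambda^\mo_n\to\lambda^\mo_*,\quad n^{1-\alpha}\zeta^\lo_n\to\zeta^\lo_*,\quad n^{\alpha-1}\lambda^\lo_n\to\lambda^\lo_*,\quad v_n\to V_*(0),\quad a_n\to a,\quad b_n\to b .
\]
All limits are finite, $b>0$, and $\zeta^\mo_*\lambda^\mo_*+\zeta^\lo_*\lambda^\lo_*=1$.
\end{condition}

Thus $\sigma_n\to\sigma:=\zeta^\mo_*\sqrt{\lambda^\mo_*}/b$ and $c_n\to c:=\zeta^\lo_*/b$. Moreover $m_n\le C\nu_*$, and the density of $m_n$ converges to that of $m:=\lambda^\lo_*\nu_*$. With $\gamma:=b/\Gamma(1-\alpha)$, define for $t>0$
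\[
K(t):=\frac{\gamma\,t^{\alpha-1}}{\Gamma(\alpha)},\qquad L(t):=\frac{t^{-\alpha}}{b},\qquad
f(t):=\gamma\,t^{\alpha-1}\sum_{i\ge0}\frac{(-\gamma t^\alpha)^i}{\Gamma(\alpha i+\alpha)},\qquad F:=1*f .
\]
It is classical that $f$, the Mittag-Leffler density, is a probability density with Laplace transform $\gamma/(\gamma+z^\alpha)$ for $\operatorname{Re}z\ge0$; see \cite{GKMR}. Clearly $f(t)\sim K(t)$ as $t\downarrow0$. Taking Laplace transforms shows that
\begin{equation}\label{resolvent}
f+K*f=K\qquad\mbox{and}\qquad L*f=1-F .
\end{equation}
In particular $0\le f\le K$.

Consider a filtered probability space with a Brownian motion $B$ and a Poisson random measure $N$ of intensity $ds\,m(dy)\,dz$, both relative to the filtration. For a non-negative adapted c\`adl\`ag process $V_*$ and $u\in L^2_{\rm loc}(\R_+)$, set
\[
J_u(t):=\sigma\int_0^tu(t-s)\sqrt{V_*(s)}\,dB(s)+c\int_0^t\!\!\int_0^\infty\!\!\int_0^{V_*(s-)}\chi_y*u(t-s)\,\widetilde N(ds,dy,dz).
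\]
The second integral is well defined, because Young's inequality gives
\begin{equation}\label{young}
\int_0^\infty|\chi_y*u|_2^2\,\nu_*(dy)\le\int_0^\infty\big(y^2|u|_2^2\wedge y|u|_1^2\big)\,\nu_*(dy)\le C\big(|u|_1^2+|u|_2^2\big)
\end{equation}
and only the restriction of $u$ to $[0,t]$ matters. The two forms of the limit equation are
\begin{align}
V_*(t)&=I(t)+J_f(t),\qquad\mbox{where }\ I:=V_*(0)(1-F)+\frac ab\,F,\label{eq1}\\
V_*(t)&=V_*(0)+K*\Big(\frac ab-V_*\Big)(t)+J_K(t).\label{eq2}
\end{align}
A \emph{weak solution} is a process $V_*$ as above for which the equation holds almost surely for each $t$. Neither continuity nor integrability is assumed.

\begin{theorem}\label{thm1}
\begin{enumerate}
\item[(1)] The sequence $\{\Vn\}_{n\ge1}$ is $C$-tight in $\mathbf D(\R_+;\R_+)$.
\item[(2)] Each of its accumulation points is a weak solution of \eqref{eq1}.
\item[(3)] Equations \eqref{eq1} and \eqref{eq2} have the same weak solutions.
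\end{enumerate}
\end{theorem}

In the next theorem, $\|u\|_{C^\kappa_T}$ denotes the $\kappa$-H\"older seminorm of $u$ on $[0,T]$.

\begin{theorem}\label{thm2}
Every weak solution $V_*$ is almost surely locally H\"older continuous of each order $\kappa\in(0,H)$. For all such $\kappa$ and all $p,\eta>0$ there is a constant $C$ with
\[
\E\Big[\|V_*\|_{C^\kappa_T}^p\Big]+\E\Big[\sup_{t\le T}V_*(t)^p\Big]\le C(1+T)^\eta,\qquad T\ge0 .
\]
\end{theorem}

The two bounds in \cite[Theorem 2.5]{HXZ} are the cases $\eta=p(\alpha-\kappa)$ and $\eta=p\alpha$. To state the last theorem, let $\theta(x):=e^{-x}-1+x$ and
\[
\mathcal Vu(t):=\int_0^\infty\theta\big(c\,\chi_y*u(t)\big)\,m(dy),\qquad \Phi(u):=\frac{\sigma^2}2u^2+\mathcal Vu .
\]

\begin{theorem}\label{thm3}
Let $\lambda\ge0$ and $g\in L^\infty(\R_+;\R_+)$.
\begin{enumerate}
\item[(1)] There is exactly one function $\psi\in\mathbf C((0,\infty);\R_+)\cap L^1_{\rm loc}(\R_+)$ such that
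\begin{equation}\label{riccati}
\psi=\lambda f+\big(g-\Phi(\psi)\big)*f .
\end{equation}
\item[(2)] Every weak solution $V_*$ satisfies
\begin{equation}\label{laplace}
\E\Big[\exp\big\{-\lambda V_*(T)-g*V_*(T)\big\}\Big]=\exp\Big\{-V_*(0)\,L*\psi(T)-\frac ab\,1*\psi(T)\Big\},\qquad T>0 .
\end{equation}
In particular, all weak solutions have the same law.
\end{enumerate}
\end{theorem}

Formula \eqref{laplace} extends to $T=0$, since $L*\psi(0+)=\lambda$ by \eqref{integrated} below. Theorems~\ref{thm1} and~\ref{thm3} together give the scaling limit.

\begin{corollary}
The processes $\Vn$ converge in law in $\mathbf D(\R_+;\R_+)$ to the unique weak solution of \eqref{eq1}.
\end{corollary}

\section{$C$-tightness}\label{sec:tight}

In this section we prove Theorem~\ref{thm1}(1). We estimate the kernels in \eqref{rep}, deduce moment bounds, and compare $\Vn$ with its linear interpolation.

\subsection{A priori estimates}

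\begin{lemma}\label{lem:f}
We have $f_n\to f$ in $L^1$ and in $L^2$. Moreover $|f_n|_\infty\le Cn^{1/2}$, and $|\Delta_hf_n|_2\le Ch^H$ for all $h>0$.
\end{lemma}

\begin{proof}
Integration by parts gives $|\widehat\phi(\xi)|\le2/|\xi|$ and, as $\xi\downarrow0$,
\begin{equation}\label{phihat}
1-\widehat\phi(\xi)=\ii\xi\int_0^\infty e^{-\ii\xi t}(1+t)^{-\alpha}dt=\ii\xi^\alpha e^{\ii\xi}\int_\xi^\infty e^{-\ii x}x^{-\alpha}dx\sim\Gamma(1-\alpha)(\ii\xi)^\alpha ,
\end{equation}
where the integrals are improper. Negative $\xi$ are covered by conjugation. Now $\operatorname{Re}(\ii\xi)^\alpha=|\xi|^\alpha\cos(\pi\alpha/2)>0$ and $\operatorname{Re}\widehat\phi(\xi)<1$ for $\xi\ne0$. So the function $|\xi|^\alpha|\widehat\phi(\xi)|/(1-\operatorname{Re}\widehat\phi(\xi))$ is continuous on $\R\setminus\{0\}$ and bounded near zero and near infinity. It is therefore bounded. We have
\[
\widehat f_n(\xi)=\frac{\eps_n\widehat\phi(\xi/n)}{1-\beta_n\widehat\phi(\xi/n)}=\frac{b_n\widehat\phi(\xi/n)}{b_n+\beta_nn^\alpha\big(1-\widehat\phi(\xi/n)\big)} .
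\]
Since $|1-\beta z|\ge\frac12(1-\operatorname{Re}z)$ for $\beta\in[0,1]$ and $|z|\le1$, the first expression is at most $C\eps_n|\xi/n|^{-\alpha}$ in modulus. As $f_n$ is a probability density, we obtain
\[
|\widehat f_n(\xi)|\le C\,(1\wedge|\xi|^{-\alpha}).
\]
By \eqref{phihat} the second expression tends to $\gamma/(\gamma+(\ii\xi)^\alpha)=\widehat f(\xi)$. Because $2\alpha>1$, dominated convergence and Plancherel's identity give $f_n\to f$ in $L^2$. Scheff\'e's lemma then gives convergence in $L^1$. By Plancherel's identity again,
\[
|\Delta_hf_n|_2^2\le C\int_\R(1\wedge h^2\xi^2)\,|\xi|^{-2\alpha}d\xi=Ch^{2H}.
\]
Finally, $f_n=\eps_n\phi_n+\beta_nf_n*\phi_n\le n\eps_n+|f_n|_2|\phi_n|_2\le Cn^{1/2}$.
\end{proof}

For a kernel $k(t,y)$ put $[k]_n^2:=\int_0^\infty|k(\cdot,y)|_2^2\,m_n(dy)$. Define $[k]_*$ in the same way with $\nu_*$ in place of $m_n$, so that $[k]_n\le C[k]_*$. Let $k_*(\cdot,y):=c\,\chi_y*f$. Then $[k_*]_*<\infty$ by \eqref{young}. Below, $\Delta_h$ acts on the time variable.

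\begin{lemma}\label{lem:k}
We have $[k_n-k_*]_n\to0$ and $[k_n]_n+|k_n|_\infty\le C$. Moreover,
\[
[\Delta_hk_n]_n+|\Delta_hk_n|_\infty\le C(h+1/n)^H,\qquad 0<h\le1 .
\]
\end{lemma}

\begin{proof}
Clearly $0\le k_n\le c_n$, and $k_n(\cdot,y)=c_n\eps_n\chi_y+c_n\beta_n\,\chi_y*f_n$. By \eqref{mn},
\[
[\eps_n\chi]_n^2=\eps_n^2\int_0^\infty y\,m_n(dy)=\eps_n^2\,n^{2\alpha-1}\lambda_n^\lo\le Cn^{-\alpha}\le Cn^{-2H}.
\]
So the first summand and its increments are $O(n^{-H})$ in both norms. The second summand tends to $k_*$ in $[\,\cdot\,]_*$, by \eqref{young} and Lemma~\ref{lem:f}. For its increments, write $\Delta_h(\chi_y*f_n)=\chi_y*\Delta_hf_n=\Delta_h\chi_y*f_n$ and note that $|\Delta_h\chi_y|_2^2\le2h\le2h^{2H}$. Young's inequality gives
\[
|\Delta_h(\chi_y*f_n)|_2^2\le Ch^{2H}(y^2\wedge1)\qquad\mbox{and}\qquad|\Delta_h(\chi_y*f_n)|_\infty\le\sqrt{2h}\,|f_n|_2\le Ch^H .
\]
Since $y^2\wedge1$ is $\nu_*$-integrable, the proof is complete.
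\end{proof}

We use the following case of the Burkholder--Rosenthal inequality \cite{Bur}. Let $Y$ be a local martingale with $Y_0=0$, continuous bracket $\langle Y\rangle$ and jumps bounded by a constant $j$. Then
\begin{equation}\label{rosenthal}
\|Y_t\|_p\le C_p\big(\|\langle Y\rangle_t\|_{p/2}^{1/2}+j\big),\qquad p=2,4,8,\dots
\end{equation}
Indeed, this is clear for $p=2$. To pass from $p$ to $2p$, use the Burkholder--Davis--Gundy inequality $\|Y_t\|_{2p}^2\le C\|[Y,Y]_t\|_p$ and apply \eqref{rosenthal} to $[Y,Y]-\langle Y\rangle$, whose jumps are at most $j^2$ and whose bracket is at most $j^2\langle Y\rangle$.

\begin{proposition}\label{prop:moments}
For each $p\ge1$ there is a constant $C$ such that for all $n\ge1$ and $t,h\ge0$,
\[
\|\Vn(t)\|_p\le C\qquad\mbox{and}\qquad\|\Delta_h\Vn(t)\|_p\le C(h+1/n)^H .
\]
\end{proposition}

\begin{proof}
Let $A_p:=\sup_{n,t}\|\Vn(t)\|_p$. For fixed $t$, the variable $S_n^t(u,k)$ is the terminal value of a martingale whose total bracket is
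\begin{equation}\label{bracket}
\int_0^\infty\Vn(s)\Big(\sigma_n^2\,u(t-s)^2+\int_0^\infty k(t-s,y)^2\,m_n(dy)\Big)ds .
\end{equation}
Hence $\E[\Vn(t)]=I_n(t)$ and $A_1<\infty$. For $p=2,4,8,\dots$, Minkowski's inequality and \eqref{rosenthal} give
\begin{equation}\label{Sbound}
\|S_n^t(u,k)\|_p\le C\Big(A_{p/2}^{1/2}\big(|u|_2+[k]_n\big)+n^{-\alpha}|u|_\infty+|k|_\infty\Big).
\end{equation}
Note that $n^{-\alpha}|f_n|_\infty\le Cn^{-H}$. Taking $(u,k)=(f_n,k_n)$ and using the two lemmas, we get $A_p\le C(1+A_{p/2}^{1/2})$. By induction every $A_p$ is finite.

For the second bound we may now assume $h\le1$. We have
\[
\Delta_h\Vn(t)=\Delta_hI_n(t)+S_n^t(\Delta_hf_n,\Delta_hk_n)
\]
and $|\Delta_hI_n(t)|\le C\sqrt h\,|f_n|_2$. So the bound follows from \eqref{Sbound} and the two lemmas.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}(1)}

Fix a power of two $p>2/H$. Let $X_n$ be the linear interpolation of $\Vn$ on the grid $t_i=i/n^2$. Distinct grid points $s,t$ satisfy $1/n\le|t-s|^{1/2}$, so Proposition~\ref{prop:moments} gives
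\[
\|X_n(t)-X_n(s)\|_p\le C|t-s|^{H/2}.
\]
This extends to points of the same cell by linearity, and to all $s,t$ by the triangle inequality. The initial values are bounded. By Kolmogorov's criterion, $\{X_n\}$ is tight in $\mathbf C(\R_+;\R_+)$. It remains to show that $\Vn-X_n\to0$ locally uniformly in probability.

Let $Q_n$ count the orders of both kinds, and let $q_i:=Q_n(t_{i+1})-Q_n(t_i)$. The intensity of $Q_n$ is $n^{2\alpha}(\lambda^\mo_n+\alpha\lambda^\lo_n)\Vn\le Cn^2\Vn$. The increment of its compensator over one cell is therefore bounded in $L^p$, and \eqref{rosenthal} gives $\|q_i\|_p\le C$.

Each order raises $\Vn$ by at most $j_n:=n^{-2H}(\zeta_n^\mo\vee\zeta_n^\lo)\le Cn^{-2H}$. Apart from these jumps, every term in \eqref{model} is non-increasing. Thus $\Vn-j_nQ_n$ is non-increasing, and
\[
\Vn(t_{i+1})-j_nq_i\le\Vn(t)\le\Vn(t_i)+j_nq_i,\qquad t\in[t_i,t_{i+1}] .
\]
On this cell we therefore have $|\Vn-X_n|\le D_i:=|\Vn(t_{i+1})-\Vn(t_i)|+j_nq_i$, and $\|D_i\|_p\le Cn^{-H}$. Hence
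\[
\E\Big[\sup_{t\le T}|\Vn(t)-X_n(t)|^p\Big]\le\sum_{i\le Tn^2}\E[D_i^p]\le C(1+T)\,n^{2-pH}\to0 .
\]
This proves $C$-tightness.\qed

\section{Accumulation points}\label{sec:acc}

In this section we prove the remaining two parts of Theorem~\ref{thm1}.

\subsection{Proof of Theorem~\ref{thm1}(2)}

A sequence of locally square integrable martingales started at zero is tight if its brackets are $C$-tight, and it is then $C$-tight if its jumps tend to zero uniformly \cite[VI.4.13 and VI.3.26]{JS}. This applies to $\{M_n\}$. We view $N_n$ as a point measure on $\mathbb S:=\R_+\times(0,\infty)\times\R_+$, with the vague topology. Since $m_n\to m$ vaguely, $N_n$ converges in law to a Poisson random measure with intensity $ds\,m(dy)\,dz$.

Let $V_*$ be an accumulation point. After passing to a subsequence and using Skorokhod's representation theorem, we may assume that
\[
(\Vn,M_n,N_n)\to(V_*,M,N)\quad\mbox{almost surely},
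\]
locally uniformly in the first two components. The pathwise identity \eqref{rep} is preserved.

\medskip
{\bf Step 1: The limiting noise.} Let $s<t$. Let $\Xi$ be a bounded continuous function of finitely many values of $V_*$ and $M$ on $[0,s]$ and finitely many $N$-integrals of functions in $C_c(\mathbb S)$ supported at times in $[0,s]$. Let $w\in C_c(\mathbb S)$ be non-negative and supported at times in $(s,\infty)$. Then
\begin{gather*}
\E\big[\Xi\,(M(t)-M(s))\big]=0,\qquad
\E\Big[\Xi\,\Big((M(t)-M(s))^2-\sigma^2\int_s^tV_*(r)\,dr\Big)\Big]=0,\\
\E\big[\Xi\,e^{-N(w)}\big]=\E[\Xi]\;\E\big[e^{-N(w)}\big].
\end{gather*}
Indeed, the corresponding identities hold for each $n$, and uniform integrability follows from Proposition~\ref{prop:moments} and \eqref{rosenthal}. So, relative to the usual augmentation of the filtration generated by $(V_*,M,N)$, the measure $N$ is Poisson and $M$ is a continuous martingale with bracket $\sigma^2\,1*V_*$. On a product extension of the space, such a martingale can be written as $M=\sigma\int_0^\cdot\sqrt{V_*}\,dB$ with a Brownian motion $B$ \cite[Theorem II.7.1$'$]{IW}.

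\medskip
{\bf Step 2: The equation.} Fix $t>0$ and define $S^t(u,k)$ by \eqref{Sn} with $(V_*,M,N)$ in place of $(\Vn,M_n,N_n)$. Thus $S^t(f,k_*)=J_f(t)$. For $u\in C^1_c((0,t))$ and $k\in C_c((0,t)\times(0,\infty))$ we claim that
\[
S_n^t(u,k)\to S^t(u,k)\quad\mbox{almost surely}.
\]
The integral against $M_n$ equals $\int_0^tu'(t-s)M_n(s)\,ds$, and so it converges. The compensator of the Poisson integral converges by dominated convergence. What remains is a finite sum over the atoms of $N_n$ that lie in a compact set and below the graph of $\Vn$. It converges provided that $N$ has no atom on the graph $\{z=V_*(s)\}$. This holds almost surely, because the graph is a predictable set of zero intensity.

By \eqref{rep}, \eqref{bracket} and Proposition~\ref{prop:moments},
\[
\big\|\Vn(t)-I_n(t)-S_n^t(u,k)\big\|_2\le C\big(|\one_{[0,t]}f_n-u|_2+[\one_{[0,t]}k_n-k]_n\big).
\]
Lemma~\ref{lem:f} gives $I_n\to I$. By Fatou's lemma and Lemmas~\ref{lem:f} and~\ref{lem:k},
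\[
\big\|V_*(t)-I(t)-S^t(u,k)\big\|_2\le C\big(|\one_{[0,t]}f-u|_2+[\one_{[0,t]}k_*-k]_*\big).
\]
Fatou's lemma also gives $\E[V_*(s)]\le C$, so by It\^o's isometry $\|J_f(t)-S^t(u,k)\|_2$ obeys the same bound. By density we can choose $u$ and $k$ to make this bound arbitrarily small. This proves \eqref{eq1} for $t>0$, and the case $t=0$ is clear.\qed

\subsection{Proof of Theorem~\ref{thm1}(3)}

The following lemma contains all the integrability that we need for general weak solutions.

\begin{lemma}\label{lem:fubini}
If $V_*$ is a weak solution of \eqref{eq1} or \eqref{eq2}, then $\E[V_*(t)]$ is locally bounded. For $u\in L^2_{\rm loc}(\R_+)$ the process $J_u$ has a measurable version, and for $w\in L^1_{\rm loc}(\R_+)$ and $t\ge0$,
\begin{equation}\label{fubini}
w*J_u(t)=J_{w*u}(t)\quad\mbox{almost surely}.
\end{equation}
\end{lemma}

\begin{proof}
Either equation implies $0\le V_*(t)\le C+J_u(t)$ for $t\le T$, with $u=f$ or $u=K$. For $r>0$ let $\tau:=\inf\{t:V_*(t)>r\}$ and $x:=\sup_{t\le T}\E[V_*(t);t<\tau]\le r$. On $\{t<\tau\}$ the integral $J_u(t)$ coincides with the same integral stopped at $\tau$. By \eqref{young} the latter has second moment at most $Cx$. Thus $x\le C+C\sqrt x$ with $C$ independent of $r$. Letting $r\to\infty$ proves the first claim.

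It follows that $u\mapsto J_u(t)$ is a bounded linear map from $L^2(0,t)$ to $L^2(\Omega)$. It sends $u(\cdot-s)$ to $J_u(t-s)$. Hence $J_u$ is continuous in $L^2(\Omega)$ and has a measurable version. Applying the map to the Bochner integral $w*u=\int_0^tw(s)\,u(\cdot-s)\,ds$ gives \eqref{fubini}.
\end{proof}

Let $V_*$ solve either equation and put $R:=V_*-I-J_f$. By \eqref{resolvent} and \eqref{fubini},
\[
I+K*I=V_*(0)+\frac ab\,1*K\qquad\mbox{and}\qquad J_f+K*J_f=J_K .
\]
So \eqref{eq1} says that $R=0$, and \eqref{eq2} says that $(\delta_0+K)*R=0$. These are equivalent because $(\delta_0-f)*(\delta_0+K)=\delta_0$.\qed

\section{Regularity and maximal inequality}\label{sec:reg}

In this section we prove Theorem~\ref{thm2}. By Theorem~\ref{thm3}, whose proof does not use this section, we may assume that $V_*$ is an accumulation point of $\{\Vn\}$. It is then continuous, and Proposition~\ref{prop:moments} and Fatou's lemma give, for every $q\ge1$,
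\[
\|V_*(t)\|_q\le C\qquad\mbox{and}\qquad\|\Delta_hV_*(t)\|_q\le Ch^H,\qquad t,h\ge0 .
\]
For $i=0,1,2,\dots$ let $Y_i$ be the sum of $V_*(i)$ and the $\kappa$-H\"older seminorm of $V_*$ on $[i,i+2]$. Choose $q\ge p$ so large that $\kappa<H-1/q$ and $p/q\le\eta$. By Kolmogorov's continuity theorem \cite[Theorem I.2.1]{RY}, the two bounds above imply $\sup_i\|Y_i\|_q<\infty$.

The supremum of $V_*$ on $[0,T]$ is at most $\max_{i\le T}Y_i$. The same is true of $\|V_*\|_{C^\kappa_T}$: two points at distance at most one lie in a common interval $[i,i+2]$, and for all other pairs the supremum bound applies. Finally,
\[
\E\Big[\max_{i\le T}Y_i^p\Big]\le\Big(\sum_{i\le T}\E[Y_i^q]\Big)^{p/q}\le C(1+T)^\eta .
\]
This proves the theorem.\qed

\section{Laplace functionals and weak uniqueness}\label{sec:laplace}

In this section we prove Theorem~\ref{thm3}. We fix $\lambda$, $g$ and $T>0$, and allow constants to depend on them.

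\subsection{Well-posedness of the Volterra--Riccati equation}

Put $\overline\psi:=\lambda f+g*f$, so that $0\le\overline\psi\le CK$ on $(0,T]$. Let $\mathcal X$ be the set of continuous functions $u:(0,T]\to\R$ such that $u\le\overline\psi$ and $u/K$ is bounded. We first solve \eqref{riccati} with $\psi^+$ in the nonlinearity.

\begin{lemma}\label{lem:contraction}
The map $\mathcal Tu:=\overline\psi-f*\Phi(u^+)$ has exactly one fixed point $\psi$ in $\mathcal X$. It satisfies $\Phi(\psi^+)(t)\le Ct^{2\alpha-2}$.
\end{lemma}

\begin{proof}
For $\rho>0$ the metric $d_\rho(u,w):=\sup_{t\le T}e^{-\rho t}|u(t)-w(t)|/K(t)$ makes $\mathcal X$ complete. For $x,x'\ge0$ we have $|\theta(x)-\theta(x')|\le(x\vee x')|x-x'|$, and the same holds for $x^2/2$ in place of $\theta$. If $u,w\in\mathcal X$, then $u^+,w^+\le\overline\psi\le CK$. Therefore
\begin{equation}\label{lipschitz}
\begin{split}
|\Phi(u^+)-\Phi(w^+)|(t)&\le C\,d_\rho(u,w)\,e^{\rho t}\Big(K(t)^2+\int_0^\infty\big(\chi_y*K(t)\big)^2\nu_*(dy)\Big)\\
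&\le C\,d_\rho(u,w)\,e^{\rho t}\,t^{2\alpha-2},
\end{split}
\end{equation}
with $C$ independent of $\rho$. Here we used that, by scaling, the integral is $t^{\alpha-1}$ times its value at $t=1$, which is finite since $\chi_y*K(1)\le C(y\wedge1)$. From $f\le K$ and $e^{-x}\le x^{1-2\alpha}$ we now get
\[
e^{-\rho t}|\mathcal Tu-\mathcal Tw|(t)\le C\rho^{1-2\alpha}d_\rho(u,w)\int_0^t(t-s)^{-\alpha}s^{2\alpha-2}ds=C\rho^{1-2\alpha}d_\rho(u,w)\,K(t).
\]
Taking $w=0$ in these bounds shows that $0\le\Phi(u^+)(t)=O(t^{2\alpha-2})$ and that $\mathcal Tu/K$ is bounded. Also $f*\Phi(u^+)$ is continuous on $(0,T]$, since both factors are integrable and are bounded outside any neighbourhood of the origin. So $\mathcal T$ maps $\mathcal X$ into itself, and it is a contraction for large $\rho$.
\end{proof}

\begin{lemma}\label{lem:positive}
The fixed point $\psi$ is non-negative.
\end{lemma}

\begin{proof}
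By \eqref{resolvent} we have $(L+1)*f=1$. Convolving $\psi=\mathcal T\psi$ with $L+1$ gives
\begin{equation}\label{integrated}
L*\psi(t)=\lambda+\int_0^t\big(g-\psi-\Phi(\psi^+)\big)(s)\,ds,\qquad 0<t\le T .
\end{equation}
Let $\ell(r):=-L'(r)=\nu_*((r,\infty))/b$. Since $\theta(x)\le x$ for $x\ge0$ and $\zeta^\lo_*\lambda^\lo_*\le1$, Tonelli's theorem gives
\begin{equation}\label{domination}
\mathcal V\psi^+\le c\int_0^\infty\chi_y*\psi^+\,m(dy)\le\ell*\psi^+ .
\end{equation}

Next we note that $\psi^-(0+)=0$. If $\lambda>0$, then $\psi>0$ near zero, because $f*\Phi(\psi^+)(t)=O(t^{3\alpha-2})=o(f(t))$. If $\lambda=0$, then $\psi^+$ and $\Phi(\psi^+)$ are bounded, and $\psi(0+)=0$. So $\psi^-$ is uniformly continuous on $(-\infty,T]$.

Suppose that $x:=\max\psi^->0$. Choose $h>0$ such that $\psi^-$ oscillates by less than $x/2$ on intervals of length $h$. Put $W_\pm:=\chi_h*\psi^\pm$ and $W:=W_+-W_-$, and let $t$ maximize $W_-$ on $(-\infty,T]$. Then $W_-(t)>hx/2$, so $\psi^->x/2$ somewhere in $[t-h,t]$. Hence $\psi<0$ on all of $[t-h,t]$. In particular $t-h>0$ and $W_+(t)=0$, and by the choice of $t$,
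\[
W(t)-W(t-r)\le-W_+(t-r),\qquad r>0 .
\]
We have $L=\int_0^\infty\ell(r)\chi_r\,dr$ and $\chi_r*\psi(t)-\chi_r*\psi(t-h)=W(t)-W(t-r)$. Together with \eqref{domination}, this gives
\begin{align*}
L*\psi(t)-L*\psi(t-h)&=\int_0^\infty\ell(r)\big(W(t)-W(t-r)\big)\,dr\\
&\le-\int_{t-h}^t\ell*\psi^+(s)\,ds\ \le\ -\int_{t-h}^t\mathcal V\psi^+(s)\,ds .
\end{align*}
On $[t-h,t]$ we have $\Phi(\psi^+)=\mathcal V\psi^+$. Comparing with \eqref{integrated}, we find $\int_{t-h}^t(g-\psi)(s)\,ds\le0$. This is impossible, since $g\ge0>\psi$ on that interval.
\end{proof}

\noindent\textbf{\textit{Proof of Theorem~\ref{thm3}(1).}}
By the two lemmas, $\psi$ is a non-negative solution of \eqref{riccati} on $(0,T]$. Conversely, $\Phi\ge0$ implies that every non-negative continuous solution is at most $\overline\psi$. It thus belongs to $\mathcal X$ and is a fixed point of $\mathcal T$. The solution on $(0,T]$ is therefore unique, and the solutions for different $T$ fit together.\qed

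\subsection{Proof of Theorem~\ref{thm3}(2)}

Let $V_*$ be a weak solution and put $\Psi(t,y):=c\,\chi_y*\psi(t)\ge0$. Recall that $\psi\in L^2(0,T)$ and $\Phi(\psi)\in L^1(0,T)$.

\medskip
{\bf Step 1: An exponential local martingale.} By \eqref{resolvent} we have $I=(V_*(0)L+\frac ab)*f$. So \eqref{eq1}, \eqref{riccati} and \eqref{fubini} give
\[
\lambda V_*(T)+\big(g-\Phi(\psi)\big)*V_*(T)=\Big(V_*(0)L+\frac ab\Big)*\psi(T)+J_\psi(T).
\]
For $t\le T$ let $\mathcal E_t:=e^{-Z_t}$, where
\begin{align*}
Z_t:={}&\int_0^t\Phi(\psi)(T-s)V_*(s)\,ds+\sigma\int_0^t\psi(T-s)\sqrt{V_*(s)}\,dB(s)\\
&+\int_0^t\!\!\int_0^\infty\!\!\int_0^{V_*(s-)}\Psi(T-s,y)\,\widetilde N(ds,dy,dz).
\end{align*}
Since $Z_T=\Phi(\psi)*V_*(T)+J_\psi(T)$, formula \eqref{laplace} is equivalent to $\E[\mathcal E_T]=1$. By It\^o's formula and the definition of $\Phi$, we have $d\mathcal E_t=-\mathcal E_{t-}\,dU_t$ with
\[
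U_t:=\sigma\int_0^t\psi(T-s)\sqrt{V_*(s)}\,dB(s)+\int_0^t\!\!\int_0^\infty\!\!\int_0^{V_*(s-)}\big(1-e^{-\Psi(T-s,y)}\big)\,\widetilde N(ds,dy,dz).
\]
Thus $\mathcal E$ is a positive local martingale, and $\E[\mathcal E_T]\le1$. Moreover $\langle U\rangle_t=\int_0^tw(T-s)V_*(s)\,ds$, where
\[
w:=\sigma^2\psi^2+\int_0^\infty\big(1-e^{-\Psi(\cdot,y)}\big)^2m(dy)
\]
belongs to $L^1(0,T)$ by \eqref{young}.

\medskip
{\bf Step 2: The martingale property.} For $r>0$ let $\tau:=\inf\{t:\langle U\rangle_t\ge r\}\wedge T$. By It\^o's formula, $\mathcal E^2e^{-\langle U\rangle}$ is a positive local martingale. Hence $\E[\mathcal E_{\tau'}^2]\le e^r$ for every stopping time $\tau'\le\tau$, and $\mathcal E$ stopped at $\tau$ is a square integrable martingale.

Fix $t\le T$. By Lemma~\ref{lem:fubini}, $J_f(t)$ is a square integrable stochastic integral. Its integrands and those of $U$ are non-negative. By It\^o's isometry,
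\begin{align*}
\E[\mathcal E_\tau J_f(t)]=-\E\bigg[\int_0^{t\wedge\tau}\mathcal E_sV_*(s)\Big(&\sigma^2\psi(T-s)f(t-s)\\
&+\int_0^\infty\big(1-e^{-\Psi(T-s,y)}\big)k_*(t-s,y)\,m(dy)\Big)ds\bigg]\le0 .
\end{align*}
So \eqref{eq1} yields $\E[\mathcal E_\tau V_*(t)]\le I(t)$. Since $\langle U\rangle_T\ge r$ on $\{\tau<T\}$, it follows that
\[
1=\E[\mathcal E_\tau]\le\E[\mathcal E_T]+\frac1r\,\E\big[\mathcal E_\tau\langle U\rangle_T\big]\le\E[\mathcal E_T]+\frac{w*I(T)}r .
\]
Letting $r\to\infty$ gives $\E[\mathcal E_T]=1$, which proves \eqref{laplace}.

\medskip
{\bf Step 3: Uniqueness in law.} Take $\lambda=0$ and step functions $g$ in \eqref{laplace}. This determines the joint Laplace transform of any finite family of averages $h^{-1}\int_{t_i}^{t_i+h}V_*(s)\,ds$. Since $V_*$ is right-continuous, letting $h\downarrow0$ determines its finite-dimensional distributions, and hence its law.\qed

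\end{document}
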